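\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\acat}[2]{{}_{#1}\mathrm{cat}_{#2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[An Elementary Proof of Morita Invariance]{An Elementary Proof of the
Morita Invariance of\\ Equivariant Category and\\ Invariant Topological Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Angel, Colman, Grant and Oprea
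that the equivariant $\A$-category of a compact Lie group action on a
metrizable space is a Morita invariant. One averaged matrix-valued function and
one recursion take the place of the theory of equivariant principal bundles.
The Morita invariance of equivariant Lusternik-Schnirelmann category and of
invariant topological complexity follows.
\end{abstract}

\maketitle

\section{Introduction}

An orbifold which is the quotient of one group action is the quotient of many
others, and the relation between these actions is \emph{Morita equivalence}
(see Section \ref{sec:morita}). A number attached to actions thus says
something about orbifolds only if it agrees on Morita equivalent actions. Pronk
and Scull \cite{PS} studied the corresponding question for Bredon cohomology.
Confirming a conjecture from \cite{AC}, Angel, Colman, Grant and Oprea
\cite{ACGO} established Morita invariance for the equivariant
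Lusternik-Schnirelmann category \cite{Fa,Ma} and for the invariant topological
complexity \cite{LM}, a version of Farber's invariant \cite{Far} for spaces
with symmetry. Both are instances of the equivariant form of the $\A$-category
of Clapp and Puppe \cite{CP} (see Section \ref{sec:cat}). The main theorem of
\cite{ACGO} is that this more general number is Morita invariant for compact
Lie groups acting on metrizable spaces. In this note we give a simpler proof of
the whole theorem.

The difficulty is to lift an equivariant homotopy through the orbit map of a
free action. In \cite{ACGO}, an equivalence is first factored into quotient and
induction maps, following \cite{PS}. A quotient map is then a principal bundle
by \cite[II.5.8]{Br}. It is locally trivial in the equivariant sense by
\cite[I.8.10]{tD}, and it is numerable because its base is metrizable \cite{Pa}
and hence paracompact. Finally, the covering homotopy theorem for numerable
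equivariant bundles \cite{MS} provides the lift. Ronan \cite{Ro} has since
given another proof of the equivariant covering homotopy property, which also
starts from a numerable cover by local trivializations.

Our method is to write down the lift. A single matrix-valued function tells us
how to move any point to any nearby orbit (Lemma \ref{lem:slicing}), and
repeating this move lifts a homotopy (Lemma \ref{lem:lift}). The rule is
global and equivariant from the start, so there is nothing to patch. We use no
local trivializations, slice theorem, partitions of unity or factorization of
equivalences. The four textbook facts that we do use, listed in Section
\ref{sec:main}, already enter the usual proof of \cite[II.5.8]{Br}, the first
of the bundle-theoretic steps above.

The ingredients are classical. Extending a matrix-valued function and then
averaging it is Gleason's method \cite{Gl} for finding a local section near one
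orbit; we apply it instead to the entire orbit relation. Slicing functions, and
their use to lift homotopies in short steps, are due to Hurewicz and Steenrod
\cite{HS}; see also \cite{Fox,Cu}. Letting the length of the step vary is
likewise an old device. The space $H\times X$ by which we compare two actions
is the standard bibundle of a groupoid morphism. It occurs for induction maps
in \cite[Lemma 5.8]{ACGO}, and Farsi, Scull and Watts \cite{FSW} use bibundles,
together with slices and equivariant local triviality, to prove the Morita
invariance of twisted Bredon-Illman cohomology. Our contribution is to combine
these ideas so that the bundle theory drops out.

\section{Equivalences of group actions}\label{sec:morita}

Throughout, groups are compact Lie groups, and all maps, homomorphisms and
actions are continuous. We write $G\ltimes X$ for a left action of $G$ on $X$,
and $I=[0,1]$. An \emph{equivariant map}
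$\psi\ltimes\e\colon G\ltimes X\to H\ltimes Y$ is given by a homomorphism
$\psi\colon G\to H$ and a map $\e\colon X\to Y$ with $\e(gx)=\psi(g)\e(x)$.

\begin{defn}\label{def:essential}
We call $\psi\ltimes\e$ an \emph{essential equivalence} if:
\begin{enumerate}
\item[(E1)] the map $H\times X\to Y$, $(h,x)\mapsto h\e(x)$, is an open
surjection;
\item[(E2)] whenever $\e(x')=h\e(x)$, there is exactly one $g\in G$ with
$\psi(g)=h$ and $x'=gx$.
\end{enumerate}
\end{defn}

These are the conditions of \cite[Definition 2.1]{ACGO} with the pullbacks
written out. There one asks in addition that $g$ depend continuously on
$(h,x,x')$, which we will not need.

\begin{defn}\label{def:morita}
Two actions on metrizable spaces are \emph{Morita equivalent} if some third
action on a metrizable space maps to each of them by an essential equivalence.
\end{defn}

\section{Equivariant category and topological complexity}\label{sec:cat}

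Let $U$ and $A$ be invariant subsets of a $G$-space $X$. A
\emph{$G$-compression} of $U$ into $A$ is a $G$-homotopy $U\times I\to X$ from
the inclusion to a map with values in $A$.

\begin{defn}
Let $\A$ be a class of invariant subsets of $X$. The \emph{equivariant
$\A$-category} $\acat{\A}{G}(X)$ is the smallest size of a finite cover of $X$
by invariant open sets, each of which has a $G$-compression into some member of
$\A$. It is $\infty$ if there is no such cover.
\end{defn}

The class of all orbits gives the \emph{equivariant Lusternik-Schnirelmann
category} $\cat_G(X)$. Next, let $G^n$ act on $X^n$ coordinatewise, and put
\[
\daleth_n(X)=\{(g_1x,\dots,g_nx)\mid g_i\in G,\ x\in X\},\qquad
\TC^{G,n}(X)=\acat{\{\daleth_n(X)\}}{G^n}(X^n).
\]
For $n=2$ this is the \emph{invariant topological complexity} $\TC^G(X)$, in
one of the equivalent forms given in \cite{LM}. For $n>2$ these are its higher
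analogs \cite{BS}.

\section{Slicing functions and Morita invariance}\label{sec:main}

Given $\psi\ltimes\e\colon G\ltimes X\to H\ltimes Y$ and a class $\A$ of
$G$-invariant subsets of $X$, write $A'=H\e(A)$ and $\A'=\{A'\mid A\in\A\}$.
The following is \cite[Theorem 5.1]{ACGO}, except that we need not assume $Y$
to be metrizable.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be compact Lie groups and let $X$ be metrizable. For every
essential equivalence $\psi\ltimes\e\colon G\ltimes X\to H\ltimes Y$ and every
class $\A$ of $G$-invariant subsets of $X$,
\[
\acat{\A}{G}(X)=\acat{\A'}{H}(Y).
\]
\end{thm}

We will exhibit $X$ and $Y$ as quotients of one $(G\times H)$-space and apply
the next statement to each of them.

\begin{thm}\label{thm:quotient}
Let $Z$ be a metrizable $(G\times H)$-space on which $G$ acts freely. Let
$q\colon Z\to Y$ be an $H$-equivariant open surjection whose fibers are the
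$G$-orbits. If $\B$ is a class of $(G\times H)$-invariant subsets of $Z$ and
$q\B=\{q(B)\mid B\in\B\}$, then
\[
\acat{\B}{G\times H}(Z)=\acat{q\B}{H}(Y).
\]
\end{thm}

Theorem \ref{thm:quotient} will come from Lemmas \ref{lem:slicing} and
\ref{lem:lift}, in which we keep its hypotheses. We let $G$ act trivially on
$Y$, and there the words ``equivariant'' and ``invariant'' refer to
$G\times H$, acting diagonally on products. We use these four facts.
\begin{enumerate}
\item[(a)] A map from a closed subset of a metrizable space to $\R^N$ extends
to the whole space (Tietze).
\item[(b)] A compact group has a probability measure invariant under left and
right translations (Haar).
\item[(c)] A compact Lie group embeds as a closed Lie subgroup of some $O(n)$
\cite[III.4.1]{BtD}.
\item[(d)] If $C\subseteq\R^N$ is a compact smooth submanifold without
boundary, there is $\eta>0$ such that each $u$ with $\dist(u,C)<\eta$ has a
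unique nearest point $r(u)\in C$, and $r$ is continuous
\cite[Chapter 2, \S3]{GP}.
\end{enumerate}

The first lemma produces an equivariant \emph{slicing function} $\sigma$, which
moves a point $z$ into any nearby fiber of $q$. The model is the Hopf map
$S^{2n+1}\to\mathbb{C}P^n$, where $z$ is moved to the point
$\frac{\langle z,z'\rangle}{|\langle z,z'\rangle|}z'$ of the fiber through
$z'$. We only have to find a substitute for the inner product.

\begin{lemma}\label{lem:slicing}
There are an invariant map $\nu\colon Y\times Y\to\R$, positive on the
diagonal, and an equivariant map
\[
\sigma\colon\{(z,y)\in Z\times Y\mid \nu(qz,y)>0\}\to Z
\]
such that $q\sigma(z,y)=y$ and $\sigma(z,qz)=z$.
\end{lemma}

\begin{proof}
By (c), regard $G\subseteq O(n)$ as a submanifold of the Euclidean space $M$ of
real $n\times n$ matrices, and take $\eta$ and $r$ from (d). For $a,b\in G$,
the map $u\mapsto aub^{-1}$ is an isometry of $M$ which preserves $G$. It
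therefore preserves $\dist(\,\cdot\,,G)$ and commutes with $r$.

The map $G\times Z\to Z\times Z$, $(g,z)\mapsto(gz,z)$, is injective because
$G$ acts freely. It is closed because $G$ is compact: if $(g_iz_i,z_i)$
converges, so does a subsequence of $(g_i,z_i)$. Thus $(gz,z)\mapsto g$ is a
continuous function on a closed subset of $Z\times Z$. Extend it by (a) to
$m_0\colon Z\times Z\to M$, and average using (b):
\[
m(z,z')=\int_{G\times G\times H}a^{-1}\,m_0(ahz,bhz')\,b\;da\,db\,dh .
\]
The function $m$ is continuous, since the integrand is continuous and the group
is compact. When $z'=z$, the integrand is $a^{-1}(ab^{-1})b=1$. This and the
invariance of the measure give
\begin{equation}\label{eq:m}
m(z,z)=1,\qquad m(ahz,bhz')=a\,m(z,z')\,b^{-1}\qquad(a,b\in G,\ h\in H).
\end{equation}
Now put
\[
\nu(qz,qz')=\eta-\dist\big(m(z,z'),G\big),\qquad
\sigma(z,qz')=r\big(m(z,z')\big)\,z'.
\]
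By \eqref{eq:m}, $\nu$ is well defined, invariant, and equal to $\eta$ on the
diagonal. The formula for $\sigma$ makes sense where $\nu>0$, and there
\eqref{eq:m} gives
\[
r\big(m(ahz,bhz')\big)\,bhz'=ah\cdot r\big(m(z,z')\big)\,z'.
\]
With $a=1$ and $h=1$ this shows that $\sigma$ is well defined, and in general
it shows that $\sigma$ is equivariant. Both $\nu$ and $\sigma$ are continuous,
because $q\times q$ and $\mathrm{id}_Z\times q$ are open surjections. Finally,
$q\sigma(z,y)=y$ because $r$ takes values in $G$, and $\sigma(z,qz)=r(1)z=z$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $W$ be a $(G\times H)$-space and $f\colon W\times I\to Y$ an equivariant
homotopy. Every equivariant lift $L\colon W\times\{0\}\to Z$ of
$f|_{W\times\{0\}}$ through $q$ extends to an equivariant lift
$L\colon W\times I\to Z$ of $f$.
\end{lemma}

\begin{proof}
Define a step length by
\[
\delta(w)=\tfrac12\min_{s,t\in I}\,
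\max\big\{\,|s-t|,\ \nu\big(f(w,s),f(w,t)\big)\big\}.
\]
The maximum is positive, by its first entry if $s\ne t$ and by its second if
$s=t$. Since $I^2$ is compact, the invariant function $\delta$ is positive and
continuous. Given $(w,t)$, write $t^-=\max\{0,t-\delta(w)\}$. For $s=t^-$ the
maximum is at least $2\delta(w)$ while its first entry is at most $\delta(w)$,
so
\begin{equation}\label{eq:near}
\nu\big(f(w,t^-),f(w,t)\big)>0 .
\end{equation}
We obtain the lift from the recursion
\begin{equation}\label{eq:rec}
L(w,t)=\sigma\big(L(w,t^-),\,f(w,t)\big).
\end{equation}

In detail, let $D_k=\{(w,t)\in W\times I\mid t\le k\delta(w)\}$. The
equivariant map $(w,t)\mapsto(w,t^-)$ sends $D_{k+1}$ into $D_k$. On
$D_0=W\times\{0\}$ the given lift satisfies \eqref{eq:rec}, since
$\sigma(z,qz)=z$. Suppose that $L$ is a continuous equivariant lift of $f$ on
$D_k$ which satisfies \eqref{eq:rec} there. By \eqref{eq:near}, the right side
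of \eqref{eq:rec} is defined on all of $D_{k+1}$. It is a continuous
equivariant lift of $f$ by Lemma \ref{lem:slicing}, and it agrees with $L$ on
$D_k$. We take it as the definition of $L$ on $D_{k+1}$, which completes the
induction. The open sets $\{(w,t)\mid t<k\delta(w)\}\subseteq D_k$ cover
$W\times I$, so $L$ is defined and continuous everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Every invariant set $B\subseteq Z$ satisfies $B=q^{-1}(q(B))$, and $q$ is an
open surjection. Hence taking images and preimages matches the invariant open
covers of $Z$ with those of $Y$. For $W\subseteq Z$ open and invariant and
$B\in\B$, it remains to see that there is a $(G\times H)$-compression $L$ of
$W$ into $B$ if and only if there is an $H$-compression $F$ of $q(W)$ into
$q(B)$. We pass between them by the equation
\[
F(qw,t)=qL(w,t).
\]
Given $L$, the equation defines $F$ because $L$ is $G$-equivariant, and $F$ is
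continuous because $W\times I\to q(W)\times I$ is an open surjection. It is an
$H$-homotopy from the inclusion to a map into $q(B)$. Given $F$, Lemma
\ref{lem:lift} provides an equivariant solution $L$ with $L(w,0)=w$, and then
$L(w,1)\in q^{-1}(q(B))=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G\times H$ act on the metrizable space $Z=H\times X$ by
$(g,k)\cdot(h,x)=(kh\psi(g)^{-1},gx)$, and consider
\[
X\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }Y,\qquad p(h,x)=x,\quad q(h,x)=h\e(x).
\]
The group $H$ acts freely, and $p$ is a $G$-equivariant open surjection whose
fibers are the $H$-orbits. The map $q$ is $H$-equivariant and constant on
$G$-orbits, and it is an open surjection by (E1). If $q(h,x)=q(h',x')$, then by
(E2) there is exactly one $g$ with $\psi(g)=(h')^{-1}h$ and $gx=x'$, that is,
with $g\cdot(h,x)=(h',x')$. So $G$ acts freely and its orbits are the fibers of
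$q$.

Let $\B=\{H\times A\mid A\in\A\}$, so that $p\B=\A$ and $q\B=\A'$. Applying
Theorem \ref{thm:quotient} to $p$ (with the two groups interchanged) and to
$q$, we get
\[
\acat{\A}{G}(X)=\acat{\B}{G\times H}(Z)=\acat{\A'}{H}(Y).\qedhere
\]
\end{proof}

The quotient and induction formulas \cite[Theorem 5.2]{ACGO} are now special
cases.

\begin{cor}
Let $X$ be metrizable.
\begin{enumerate}
\item If $G$ acts on $X$, a closed normal subgroup $K$ acts freely, and $\A$ is
a class of $G$-invariant subsets, then
$\acat{\A}{G}(X)=\acat{\A/K}{G/K}(X/K)$.
\item If a closed subgroup $S\le G$ acts on $X$ and $\A$ is a class of
$S$-invariant subsets, then
$\acat{\A}{S}(X)=\acat{G\times_S\A}{G}(G\times_SX)$.
\end{enumerate}
Here $\A/K$ and $G\times_S\A$ consist of the sets $A/K$ and $G\times_SA$ with
$A\in\A$.
\end{cor}

\begin{proof}
In (1), let $\psi$ and $\e$ be the quotient maps. Then (E1) holds because $\e$
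is an open surjection. If $\e(x')=(gK)\e(x)$, then $x'=kgx$ for exactly one
$k\in K$, which is (E2). In (2), let $\psi$ be the inclusion and $\e(x)=[1,x]$.
The map in (E1) is the orbit map $G\times X\to G\times_SX$, and $[1,x']=[g,x]$
means that $g\in S$ and $x'=gx$, which is (E2). In both cases $\A'$ is the
stated class.
\end{proof}

\begin{cor}\label{cor:invariants}
For compact Lie group actions on metrizable spaces, $\cat_G(X)$, $\TC^G(X)$ and
all the $\TC^{G,n}(X)$ are Morita invariants.
\end{cor}

\begin{proof}
It suffices to consider an essential equivalence
$\psi\ltimes\e\colon G\ltimes X\to H\ltimes Y$. By (E1), every $H$-orbit has
the form $H\e(x)=(Gx)'$. Theorem \ref{thm:main} for the class of orbits
therefore gives $\cat_G(X)=\cat_H(Y)$. Conditions (E1) and (E2) pass to finite
products, so $\psi^n\ltimes\e^n$ is also an essential equivalence. By (E1)
again,
\[
\daleth_n(X)'=\{(h_1\e(x),\dots,h_n\e(x))\mid h_i\in H,\ x\in X\}
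=\daleth_n(Y),
\]
and Theorem \ref{thm:main} gives $\TC^{G,n}(X)=\TC^{H,n}(Y)$.
\end{proof}

\begin{remark}
Any proof of Theorem \ref{thm:main} must supply or quote some of the homotopy
theory of bundles. Indeed, suppose that $G$ acts freely on a metrizable space
$X$ with $X/G$ contractible. The theorem gives $\cat_G(X)=\cat(X/G)=1$. Hence
there is a $G$-map from $X$ to an orbit, and so $X\cong G\times X/G$. Thus the
theorem contains the triviality of such principal bundles, which in our proof
is a consequence rather than an input.
\end{remark}

\section{Orbifolds presented by group actions}

In the approach of Moerdijk and Pronk \cite{MP}, an orbifold is a Morita
equivalence class of suitable groupoids. Suppose that an orbifold $\X$ is
presented by an action $G\ltimes X$ of a compact Lie group on a metrizable
space with finite isotropy groups. In \cite[Section 6]{ACGO} its invariant
topological complexity is defined by $\TC_{\mathcal O}(\X)=\TC^G(X)$. Corollary
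\ref{cor:invariants} is the fact on which this definition rests: the number is
unchanged when the presentation is replaced by one that is Morita equivalent in
the sense of Definition \ref{def:morita}. The same holds for $\cat_G(X)$ and
for the higher invariant complexities.

\end{document}
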